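\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
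\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Which limits commute with which colimits?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the converse of the rule that $\kappa$-filtered colimits commute with $\kappa$-small limits. We obtain: (i) a proof that in the derived category of a field, in $p$-complete spectra, and in $K(n)$-local spectra, a homological form of this rule accounts for every commutation of a colimit with a limit of size less than $\aleph_\omega$; (ii) a classification of the limits of size less than $\aleph_\omega$ that commute with a given filtered colimit of spaces, where perfect groups give rise to further laws; and (iii) a limit of size $\beth_\omega$, constructed in ZFC, which obeys an interchange law of a new kind. Under the generalized continuum hypothesis, the bound $\aleph_\omega$ is therefore sharp.
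\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Outline}

Let $I$ and $J$ be small $\infty$-categories. We say that \bit{$I$-colimits commute with $J$-limits} in an $\infty$-category $\C$ if the interchange map
\[ \colim_I \Lim_J X \longrightarrow \Lim_J \colim_I X \]
is an equivalence for every $X : I \times J \to \C$. The extensions of Quillen's Theorem B proved by Mazel-Gee \cite[\S 4]{MG} give conditions on a \emph{diagram} under which a colimit (groupoid completion) commutes with a limit (a pullback). Our subject is the underlying question of which pairs of \emph{shapes} require no condition at all.

Call the pair $(I,J)$ \bit{classical} in $\C$ if, for some regular cardinal $\kappa$, the $I$-colimits commute with all $\kappa$-small limits and the $J$-limits commute with all $\kappa$-filtered colimits. These are the pairs predicted by the textbook rule. We determine how far that rule is from being complete.

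\begin{itemize}

\item In Section \ref{sec narrow}, we show that $\kappa$-compactness in a stable $\infty$-category can be tested on $\kappa$-indexed direct sums, subject to a bound on size. For instance, an object of nonmeasurable size is compact as soon as mapping out of it preserves \emph{countable} sums. The proof descends through the layers of the Bousfield--Kan formula.

\item In Section \ref{sec stable}, we prove the \bit{stable interchange theorem} (Theorem \ref{main} and Corollary \ref{main cor}). Let $\C$ be the derived $\infty$-category of a field, or the $\infty$-category of $p$-complete or of $K(n)$-local spectra.
\begin{itemize}
\item If $|J|<\aleph_\omega$ and $I$ is arbitrary, then $I$-colimits commute with $J$-limits in $\C$ if and only if $(I,J)$ is classical.
\item If $|I|<\aleph_\omega$, then $I$-colimits commute either with all limits, or with exactly the same limits (of any size) as do the colimits over one of the ordinals $\omega,\omega_1,\omega_2,\ldots$.
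\end{itemize}
This should be compared with the following earlier work.
\begin{itemize}
\item In sets, the commutation relation was studied by Foltz \cite{Foltz} and by Bjerrum--Johnstone--Leinster--Sawin \cite{BJLS}, who show that its classification involves that of the finite simple groups. Ad\'amek--Borceux--Lack--Rosick\'y \cite{ABLR} and Rezk \cite{Rezk} study the colimits that commute with a chosen class of limits, in sets and in spaces respectively.
\item In the stable setting, Groth--Shulman \cite{GS} study the colimits that commute with \emph{all} limits. L\"uck--Reich--Varisco \cite{LRV} give sufficient conditions for interchange on uniformly bounded below diagrams.
\end{itemize}
Our theorem starts from a single commuting pair, about which nothing else is assumed, and recovers the cardinal $\kappa$ from it.

\item In Section \ref{sec spaces}, we classify the $J$ with $|J|<\aleph_\omega$ whose limits commute with a given filtered colimit of \emph{spaces} (Theorem \ref{spaces}). The answer is the stable condition together with a condition on a diagram of perfect groups. It includes non-classical pairs: there is a limit of size $\aleph_1$ that commutes with sequential colimits of spaces but not with all filtered colimits (Example \ref{acyclic}).

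\item In Section \ref{sec exotic}, we construct an \bit{exotic interchange law} (Theorem \ref{exotic}). This is a shape $J$ of size $\beth_\omega$ whose limits commute, in spaces and in spectra, with the colimits over all ordinals of uncountable cofinality and over all $\aleph_1$-directed posets of size less than $\beth_\omega$. Nevertheless, even rationally, there is no $\kappa<\beth_\omega$ for which they commute with all $\kappa$-filtered colimits. The construction uses the Erd\H{o}s--Rado theorem and no large cardinals. It also yields an object of a compactly generated triangulated category which is $\aleph_1$-small in Neeman's sense but not $\aleph_1$-compact.

\item In Appendix \ref{sec ultra}, we recall a lemma on ultrafilters.

\end{itemize}

We do not classify interchange in integral spectra (see Remark \ref{integral}), nor for non-filtered colimits of spaces. The exotic law shows that the size bound is needed in spaces and in characteristic zero; we do not know whether it is needed in characteristic $p$.

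\subsection{Conventions}

We use the language of \cite{HTT,HA}. For a small $\infty$-category $J$, we write $|J|$ for the least infinite cardinal such that $J$ is presented by a quasicategory with at most $|J|$ simplices, and we always choose such a presentation. A simplicial set is \emph{$\kappa$-small} if it has fewer than $\kappa$ nondegenerate simplices. Regular cardinals are infinite, and a cardinal is \emph{nonmeasurable} if it is smaller than every measurable cardinal.

We write $\Spc$ and $\Sp$ for spaces and spectra, $\otimes$ for the smash product, and $\Gr$ for the Grothendieck construction. In a stable $\infty$-category, $\hom$ denotes the mapping spectrum. A \emph{ring} is an $\mathbb{E}_1$-ring spectrum $R$, and $\Mod_R$ denotes its $\infty$-category of left modules. A \emph{field} is a nonzero ring $F$ such that every nonzero homogeneous element of $\pi_*F$ is invertible. Ordinary fields and the Morava $K$-theories are examples. The only property of a field that we use is that for $M\in\Mod_F$ and nonzero $y\in\pi_0M$, some module map $M\to F$ takes $y$ to $1$.

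\section{Narrow objects}\label{sec narrow}

In this section, $\C$ is a presentable stable $\infty$-category and $\kappa$ is a regular cardinal. In \S\ref{subsec decomp} we recall how colimits decompose, and in \S\ref{subsec narrow} we deduce a test for $\kappa$-compactness.

\subsection{Decompositions of colimits}\label{subsec decomp}

Let $D:B\to\C$ be a diagram indexed by a simplicial set. For a simplicial subset $A\subset B$, we write $\colim_AD$ for the colimit of its restriction. We use two standard facts \cite[\S 4.2.3, Proposition 4.4.2.2]{HTT}.
\begin{itemize}
\item[(D1)] The functor $A\mapsto\colim_AD$ takes directed unions to filtered colimits.
\item[(D2)] Let $S$ be a set of nondegenerate $i$-simplices which are not in $A$ but whose boundaries are. Then, naturally in $S$,
\[ \cofib(\colim_AD\to\colim_{A\cup S}D)\simeq\bigoplus_{\sigma\in S}Y_\sigma , \]
where $Y_\sigma=\cofib(\colim_{\partial\Delta^i}D\sigma\to\colim_{\Delta^i}D\sigma)$.
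\end{itemize}
The second describes the layers of the Bousfield--Kan formula; see \cite[\S 5]{MG} for an invariant form of that formula.

\begin{lem}\label{goblot}
Let $P$ be a directed poset of cardinality at most $\aleph_n$, where $n<\omega$. For every $D:P\to\C$, the map $\colim_{\sk_{n+1}P}D\to\colim_PD$ admits a section.
\end{lem}

\begin{proof}
It suffices to treat the universal case, in which $\C=\Fun(P^\op,\Sp)$ and $D(p)=\Sigma^\infty_+\hom_P(-,p)$. By Thomason's theorem (\cite[\S 2.1]{MG}, or \cite[\S 3.3.4]{HTT} for simplicial sets), the value of $\colim_AD$ at $p$ is the suspension spectrum of $A\times_PP_{p/}$. Hence $\colim_PD$ is the constant diagram at the sphere, and the cofiber $C$ of our map is objectwise $(n+2)$-connective.

The obstruction to a section lies in $\pi_0\Lim_{P^\op}C$. Goblot's theorem \cite{Goblot} states that $\Lim^s$ vanishes on inverse systems of abelian groups over $P$ for $s>n+1$. So the limit of the $t$-th Postnikov layer of $C$ is $(t-n-1)$-connective, and hence $\Lim_{P^\op}C$ is $1$-connective.
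\end{proof}

\subsection{Narrowness and compactness}\label{subsec narrow}

\begin{defn}
An object $N\in\C$ is \bit{$\kappa$-narrow} if every map $N\to\bigoplus_{\xi<\kappa}Y_\xi$ factors through $\bigoplus_{\xi<\eta}Y_\xi$ for some $\eta<\kappa$. A cardinal $\mu$ is \bit{tame for $\kappa$} if either $\mu<\aleph_\omega$, or $\kappa=\aleph_0$ and $\mu$ is nonmeasurable.
\end{defn}

\begin{lem}\label{support}
Suppose that $N$ is $\kappa$-narrow and that $|S|$ is tame for $\kappa$. Then every map $f:N\to\bigoplus_{s\in S}Y_s$ factors through the sum of fewer than $\kappa$ of the summands.
\end{lem}

\begin{proof}
Call $T\subset S$ \emph{null} if the projection of $f$ to $\bigoplus_{s\in T}Y_s$ is zero. The null sets form an ideal. If the claim fails, then the null sets and the sets of cardinality less than $\kappa$ generate a proper ideal, so some ultrafilter $\U$ contains none of them. By Lemma \ref{ultra}, there is a function $g:S\to\kappa$ such that $\{s:g(s)\geq\eta\}\in\U$ for all $\eta<\kappa$. None of these sets is null. Grouping the summands along the fibers of $g$, we contradict narrowness.
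\end{proof}

The next result passes from sums to filtered colimits. Its descending induction is in the spirit of Strebel's finiteness criterion for modules of finite projective dimension \cite{Strebel}.

\begin{prop}\label{descent}
Suppose that $N$ is $\kappa$-narrow, and let $D:P\to\C$ be indexed by a directed poset whose cardinality is tame for $\kappa$. Then every map $f:N\to\colim_PD$ lifts to $\colim_{P'}D$ for some directed subset $P'\subset P$ of cardinality less than $\kappa$.
\end{prop}

\begin{proof}
First, $f$ lifts to $\colim_{\sk_dP}D$ for some finite $d$. If $|P|<\aleph_\omega$, this follows from Lemma \ref{goblot}. Otherwise $\kappa=\aleph_0$. Then $\hom(N,-)$ preserves countable sums and hence sequential colimits, and we apply (D1) to the skeleta.

We now show, by descending induction on $i$, that $f$ lifts to $\colim_{\sk_iP\cup A}D$ for some $\kappa$-small simplicial subset $A\subset P$. Suppose given such a lift with $i\geq0$, and let $S$ be the set of nondegenerate $i$-simplices outside of $A$. By (D2), the cofiber of
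\[ \colim_{\sk_{i-1}P\cup A}D\longrightarrow\colim_{\sk_iP\cup A}D \]
is $\bigoplus_{\sigma\in S}Y_\sigma$. By Lemma \ref{support}, there is a subset $T\subset S$ of cardinality less than $\kappa$ such that our lift becomes zero in $\bigoplus_{\sigma\in S\setminus T}Y_\sigma$. By (D2) again, it lifts to the colimit over $\sk_{i-1}P\cup A\cup T$. Enlarging $A$ by the simplices in $T$ and their faces completes the inductive step.

At $i=-1$ we obtain a lift to $\colim_AD$. The vertices of $A$ lie in a directed subset of cardinality less than $\kappa$.
\end{proof}

\begin{cor}\label{narrow is compact}
Let $N\in\C$ be a colimit of compact objects over a directed poset whose cardinality is tame for $\kappa$. Then $N$ is $\kappa$-compact if and only if it is $\kappa$-narrow. In particular, if the poset has nonmeasurable cardinality and $\hom(N,-)$ preserves countable sums, then $N$ is compact.
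\end{cor}

\begin{proof}
A $\kappa$-indexed sum is the $\kappa$-filtered colimit of its initial segments, so $\kappa$-compact objects are $\kappa$-narrow. Conversely, Proposition \ref{descent} applied to $\mathrm{id}_N$ exhibits $N$ as a retract of a $\kappa$-small colimit of compact objects.
\end{proof}

Measurable cardinals enter here for the same reason as in the theorems of \L o\'s and Eda on products of abelian groups \cite[Chapter III]{EM}.

\begin{defn}
Let $R$ be a ring, and let $R_J\in\Fun(J,\Mod_R)$ be the constant diagram, so that $\hom(R_J,-)\simeq\Lim_J$. We say that $J$ is \bit{$\kappa$-compact over $R$} (resp.\ \bit{$\kappa$-narrow over $R$}) if the object $R_J$ is $\kappa$-compact (resp.\ $\kappa$-narrow).
\end{defn}

Thus $J$ is $\kappa$-compact over $R$ precisely when $J$-limits commute with $\kappa$-filtered colimits in $\Mod_R$. For example, if $R$ is discrete, then the classifying space of a group is $\aleph_0$-compact over $R$ precisely when the group is of type FP over $R$.

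\begin{cor}\label{shape}
If $|J|$ is tame for $\kappa$ and $J$ is $\kappa$-narrow over $R$, then $J$ is $\kappa$-compact over $R$.
\end{cor}

\begin{proof}
We have $R_J\simeq\colim_{j\in J^\op}R\otimes\Sigma^\infty_+\hom_J(j,-)$. By (D1), this is a colimit of compact objects over the poset of finite simplicial subsets of $J^\op$, which has cardinality at most $|J|$.
\end{proof}

\section{The stable interchange theorem}\label{sec stable}

In \S\ref{subsec fil} we attach a cardinal to each colimit shape. In \S\ref{subsec field} we prove that over a field this cardinal governs interchange, and in \S\ref{subsec local} we pass to $K(n)$-local and $p$-complete spectra.

\subsection{The filteredness of a colimit}\label{subsec fil}

Throughout this subsection, $R$ is any ring.

\begin{defn}
The \bit{filteredness} of $I$ over $R$, denoted $\fil_R(I)$, is the least cardinal $\kappa$ such that $\colim_I:\Fun(I,\Mod_R)\to\Mod_R$ fails to preserve $\kappa$-indexed products. If it preserves all products, we set $\fil_R(I)=\infty$.
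\end{defn}

Finite products are always preserved, and a product of singular size is an iterated product of smaller sizes. So $\fil_R(I)$ is either regular or $\infty$. Since $\colim_I$ is exact, it preserves $\kappa$-small limits (for regular $\kappa$) if and only if $\kappa\leq\fil_R(I)$.

\begin{ex}\label{ordinal}
A regular cardinal $\kappa$, considered as an ordinal, has $\fil_R(\kappa)=\kappa$ whenever $R\neq0$. Indeed, it is $\kappa$-filtered. On the other hand, let $X_\xi(\alpha)$ be $R$ for $\alpha\geq\xi$ and $0$ otherwise. Then the element $(1)_{\xi<\kappa}$ of $\pi_0\prod_\xi\colim X_\xi$ does not come from $\colim\prod_\xi X_\xi$.
\end{ex}

\begin{notn}
For simplicial subsets $A\subset C\subset I$, we define functors on $\Fun(I,\Mod_R)$ by
\[ Q_A^C=\cofib(\colim_A\to\colim_C) \qquad\text{and}\qquad Q_A=Q_A^I . \]
\end{notn}

By (D1), the colimit of the functors $Q_A$ over the finite $A\subset I$ is zero. If $A$ is finite then $\colim_A$ preserves all limits, so $Q_A$ preserves any limit that $\colim_I$ does. For the same reason, for $X:I\times J\to\Mod_R$ we have
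\begin{equation}\label{error}
\cofib\big(\colim_I\Lim_JX\to\Lim_J\colim_IX\big)\simeq\colim_{A\text{ finite}}\Lim_JQ_A(X) .
\end{equation}

\begin{lem}\label{kill}
Let $\kappa\leq\fil_R(I)$ be regular, and let $A\subset C\subset I$, with $A$ finite and $C$ $\kappa$-small. Then there is a finite $A'\supset A$ such that the composite $Q_A^C\to Q_A\to Q_{A'}$ is null as a transformation of functors to $\Sp$.
\end{lem}

\begin{proof}
Evaluation at $i\in I$ is corepresented by $h_i=R\otimes\Sigma^\infty_+\hom_I(i,-)$. Put
\[ H=\fib\big(\Lim_{i\in C^\op}h_i\to\Lim_{i\in A^\op}h_i\big) . \]
Let $Q:\Fun(I,\Mod_R)\to\Sp$ preserve $\kappa$-small limits. By the Yoneda lemma, the spectrum of transformations $Q_A^C\to Q$ is $Q(H)$, naturally in $Q$. This applies to $Q=Q_{A'}$ for each finite $A'\supset A$, and $\colim_{A'}Q_{A'}(H)\simeq0$.
\end{proof}

\begin{cor}\label{bound}
Either $\fil_R(I)\leq|I|$ or $\fil_R(I)=\infty$.
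\end{cor}

\begin{proof}
If $|I|<\fil_R(I)$, apply Lemma \ref{kill} with $A=\emptyset$ and $C=I$. It shows that, as a functor to spectra, $\colim_I$ is a retract of $\colim_{A'}$ for a finite $A'$. So it preserves all limits.
\end{proof}

\begin{prop}\label{sufficient}
Let $\kappa\leq\fil_R(I)$ be regular. Suppose either that $J$ is $\kappa$-compact over $R$, or that $J$ is $\kappa$-narrow over $R$ and $|I|$ is tame for $\kappa$. Then $I$-colimits commute with $J$-limits in $\Mod_R$.
\end{prop}

\begin{proof}
Since we may shift $X$, by \eqref{error} it suffices to show that for finite $A$, every map $z:R_J\to Q_A(X)$ becomes zero in $Q_{A'}(X)$ for some finite $A'\supset A$.

We claim that $z$ lifts to $Q_A^C(X)$ for some $\kappa$-small $C\supset A$. In the first case, this holds because $Q_A(X)$ is the $\kappa$-filtered colimit of these objects. In the second case, write $Q_A(X)$ as the colimit of the $Q_A^B(X)$ over the finite $B\supset A$. Proposition \ref{descent} lifts $z$ to the colimit over a directed family of fewer than $\kappa$ such $B$, and we take $C$ to be their union. Now apply Lemma \ref{kill}, regarding $z$ as an element of $\pi_0\Lim_JQ_A(X)$.
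\end{proof}

\subsection{Interchange over a field}\label{subsec field}

The key step is the following converse. Its idea is that a limit which is not narrow can be used to simulate a product; the diagonal argument is a relative of Chase's lemma \cite{Chase}. No bound on size is needed.

\begin{prop}\label{necessary}
Let $F$ be a field, and suppose that $\kappa=\fil_F(I)$ is not $\infty$. If $I$-colimits commute with $J$-limits in $\Mod_F$, then $J$ is $\kappa$-narrow over $F$.
\end{prop}

\begin{proof}
Suppose not. Then there are diagrams $Y_\xi:J\to\Mod_F$ and an element
\[ f\in\pi_0\Lim_J\bigoplus_{\xi<\kappa}Y_\xi \]
whose projection to each tail $\bigoplus_{\xi\geq\eta}Y_\xi$ is nonzero. We will deduce that $\colim_I$ preserves $\kappa$-indexed products, contradicting the definition of $\kappa$.

Let $X_\xi:I\to\Mod_F$ be diagrams for $\xi<\kappa$, let $A\subset I$ be finite, and let $y_\xi\in\pi_0Q_A(X_\xi)$. By \eqref{error} for a discrete limit shape, it suffices to find one finite $A'\supset A$ such that every $y_\xi$ dies in $Q_{A'}(X_\xi)$. The functors $Q_{A'}$ preserve products of fewer than $\kappa$ factors, so we may replace $X_\xi$ by $\prod_{\eta\leq\xi}X_\eta$ and $y_\xi$ by $(y_\eta)_{\eta\leq\xi}$. After this replacement, if $y_\eta$ survives to $A'$, then so does $y_\xi$ for every $\xi\geq\eta$.

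Define $Z:I\times J\to\Mod_F$ by
\[ Z(i,j)=\bigoplus_{\xi<\kappa}X_\xi(i)\otimes Y_\xi(j) , \]
where the smash product is over the sphere and $F$ acts on the first factor. The elements $y_\xi$ determine a map of $J$-diagrams of spectra
\[ \bigoplus_\xi Y_\xi\longrightarrow\bigoplus_\xi Q_A(X_\xi)\otimes Y_\xi\simeq Q_A(Z) . \]
Let $z\in\pi_0\Lim_JQ_A(Z)$ be the image of $f$. By our hypothesis and \eqref{error}, $z$ dies in $\Lim_JQ_{A'}(Z)$ for some finite $A'\supset A$.

Suppose that some $y_\eta$ survives to this $A'$. Since $F$ is a field, for each $\xi\geq\eta$ there is a map $Q_{A'}(X_\xi)\to F$ taking $y_\xi$ to $1$. The composite
\[ Y_\xi\longrightarrow Q_{A'}(X_\xi)\otimes Y_\xi\longrightarrow F\otimes Y_\xi\longrightarrow Y_\xi , \]
whose last map is the action, is then the identity. Summing over $\xi\geq\eta$, we find that the projection of $f$ to this tail is an image of $z$ under a map that factors through $\Lim_JQ_{A'}(Z)$. So it is zero, contrary to the choice of $f$. Hence all the $y_\xi$ die at $A'$.
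\end{proof}

We can now prove the \bit{stable interchange theorem}.

\begin{thm}\label{main}
Let $F$ be a field, and put $\kappa=\fil_F(I)$. If $\kappa=\infty$, then $I$-colimits commute with all limits in $\Mod_F$. Otherwise, consider the following conditions.
\begin{enumerate}
\item $I$-colimits commute with $J$-limits in $\Mod_F$.
\item Colimits over the ordinal $\kappa$ commute with $J$-limits in $\Mod_F$.
\item $J$ is $\kappa$-compact over $F$.
\end{enumerate}
If $|J|$ is tame for $\kappa$, then all three conditions are equivalent. If $|I|$ is tame for $\kappa$, then \textup{(1)} and \textup{(2)} are equivalent.
\end{thm}

\begin{proof}
The first assertion holds because $\colim_I$ is exact. Suppose that $\kappa\neq\infty$. Each of the three conditions implies that $J$ is $\kappa$-narrow over $F$: for (1) this is Proposition \ref{necessary}, and for the others it follows by writing a sum as the colimit of its initial segments.

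Suppose conversely that $J$ is $\kappa$-narrow over $F$. If $|J|$ is tame, then (3) holds by Corollary \ref{shape}. This gives (2), and it gives (1) by Proposition \ref{sufficient}. If $|I|$ is tame, then so is $\kappa$ by Corollary \ref{bound}. We then obtain (1) and (2) by applying Proposition \ref{sufficient} to $I$ and to the ordinal $\kappa$.
\end{proof}

\begin{rem}\label{integral}
The theorem does not hold over the sphere, because the two shapes can be finite at different primes. For instance, $BC_2$-colimits commute with $BC_3$-limits in $\Sp$. Indeed, the former are limits on $X[1/2]$, and the latter are colimits on the fiber of $X\to X[1/2]$, where $3$ is invertible. This is a stable counterpart of the examples of coprime order in \cite[\S 3]{BJLS}.
\end{rem}

\subsection{Interchange at a prime}\label{subsec local}

\begin{prop}\label{local}
Let $I$ and $J$ be arbitrary.
\begin{enumerate}
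\item For $0<n<\infty$, $I$-colimits commute with $J$-limits in $K(n)$-local spectra if and only if they do so in $\Mod_{K(n)}$.
\item $I$-colimits commute with $J$-limits in $p$-complete spectra if and only if they do so in $\Mod_{\FF_p}$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases the forgetful functor from modules is conservative and preserves limits and colimits. This proves the ``only if'' statements.

(1) Assume commutation in $\Mod_{K(n)}$. Consider the spectra $T$ such that the $K(n)$-local interchange map is an equivalence on $L_{K(n)}(T\otimes X)$ for every $X:I\times J\to\Sp$. These form a thick tensor ideal containing $K(n)$. For a finite complex $V$ of type $n$, the spectrum $L_{K(n)}V$ lies in the thick tensor ideal generated by $K(n)$; this is a consequence of the Hopkins--Ravenel theorem (see \cite[\S 8]{HS}). So the interchange map is an equivalence on $V\otimes X$ for every $K(n)$-local $X$. On $K(n)$-local spectra, $V\otimes-$ is conservative and preserves limits and colimits, and the claim follows.

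(2) Assume commutation in $\Mod_{\FF_p}$, and let $E(X)$ denote the cofiber of the interchange map in $\Sp$. Call a diagram of spectra \emph{torsion} if $p^2$ times its identity map is null. This property is preserved by truncations, by sums and products of families, and by the functors $\colim_I$ and $\Lim_J$. It suffices to show that $E(X/p)\simeq0$ for all $X$, and $X/p$ is torsion. By d\'evissage, $E$ vanishes on bounded torsion diagrams. By Proposition \ref{necessary}, on $\FF_p$-modules either $\colim_I$ preserves countable products or $\Lim_J$ preserves countable sums.

Consider the first case. There is then a $d$ such that $\colim_IV$ is $d$-truncated for every diagram $V$ of discrete $\FF_p$-vector spaces. Otherwise, choose $V_k$ with $\pi_{n_k}\colim_IV_k\neq0$ and $n_0<n_1<\cdots$. The map $\bigoplus_k\Sigma^{-n_k}V_k\to\prod_k\Sigma^{-n_k}V_k$ is an equivalence, so the map from the sum of these nonzero groups to their product would be an isomorphism, which is absurd.

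It follows that $\colim_I$ takes $k$-truncated torsion diagrams to $(k+d)$-truncated spectra. It also preserves connectivity. So for torsion $Y$, the group $\pi_t\colim_IY$ depends only on $\tau_{\geq t-d-1}\tau_{\leq t}Y$. By d\'evissage, $\colim_I$ therefore preserves countable products of torsion diagrams, and hence limits of towers of them. Thus $E(X)\simeq\Lim_kE(\tau_{\leq k}X)$ for torsion $X$. Finally, for every $l\leq k$, the spectrum $E(\tau_{\leq k}X)\simeq E(\tau_{\leq l}X)$ is $(l+d+1)$-truncated. So it is zero.

The second case is dual. The same argument gives a $d$ such that $\Lim_J$ takes $k$-connective torsion diagrams to $(k-d)$-connective spectra, and shows that $\Lim_J$ preserves sequential colimits of torsion diagrams. Thus $E(X)\simeq\colim_kE(\tau_{\geq-k}X)$. For every $l\geq-k$, the spectrum $E(\tau_{\geq-k}X)\simeq E(\tau_{\geq l}X)$ is $(l-d)$-connective. So it is zero.
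\end{proof}

\begin{cor}\label{main cor}
Let $\C$ be the $\infty$-category of modules over a field, of $K(n)$-local spectra, or of $p$-complete spectra.
\begin{enumerate}
\item If $|J|<\aleph_\omega$, then $I$-colimits commute with $J$-limits in $\C$ if and only if $(I,J)$ is classical in $\C$.
\item If $|I|\leq\aleph_m$ with $m<\omega$, then either $I$-colimits commute with all limits in $\C$, or for some $r\leq m$ they commute with exactly the same limits as do the colimits over $\omega_r$.
\item If $I$ is countable and $|J|$ is nonmeasurable, then $I$-colimits commute with $J$-limits in $\C$ if and only if $\colim_I$ preserves all limits or $\Lim_J$ preserves all colimits.
\end{enumerate}
\end{cor}

\begin{proof}
Each statement refers only to the commutation relation in $\C$, so by Proposition \ref{local} we may take $\C=\Mod_F$. Classical pairs commute by Proposition \ref{sufficient}. If $\fil_F(I)=\infty$, then every pair $(I,J)$ is classical, as witnessed by any regular $\kappa>|J|$. The remaining assertions follow from Theorem \ref{main} and Corollary \ref{bound}.
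\end{proof}

\begin{rem}
Hopkins--Lurie \cite{HL} show that $K(n)$-local colimits over $\pi$-finite spaces are also limits, so that they commute with all limits. Part (3) is a converse of sorts: within its range, there is no weaker form of ambidexterity that holds only between two particular shapes.
\end{rem}

\section{Filtered colimits of spaces}\label{sec spaces}

Every filtered $\infty$-category receives a final functor from a directed poset \cite[\S 5.3.1]{HTT}. So in this section we fix a directed poset $\Lambda$ with no largest element. We write $\add(\Lambda)$ for the least cardinality of a subset of $\Lambda$ with no upper bound, which is a regular cardinal. In \S\ref{subsec postnikov} we separate interchange into an abelian part and a $1$-truncated part, and in \S\ref{subsec perfect} we analyze the latter.

\subsection{Postnikov towers}\label{subsec postnikov}

For a functor $A:J\to\Ab$, regarded as a diagram of Eilenberg--Mac Lane spectra, we write $H^s(J;A)=\pi_{-s}\Lim_JA$.

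\begin{lem}\label{postnikov}
Suppose that
\begin{enumerate}
\item $\Lim_J$ preserves $\Lambda$-colimits of diagrams of $1$-truncated spaces,
\item each $H^s(J;-)$ preserves $\Lambda$-colimits, and
\item either $\add(\Lambda)>\aleph_0$, or there is a $d$ such that $H^s(J;-)=0$ for $s>d$.
\end{enumerate}
Then $\Lambda$-colimits commute with $J$-limits in $\Spc$.
\end{lem}

\begin{proof}
Let $\lambda\mapsto X_\lambda$ be a diagram in $\Fun(J,\Spc)$. We first treat the truncations $\tau_{\leq n}X_\lambda$ by induction on $n$, the case $n=1$ being (1). For $n\geq2$, it suffices to compare fibers over a point of $\colim_\lambda\Lim_J\tau_{\leq n-1}X_\lambda$. Represent this point at some stage $\lambda_0$, and restrict to $\lambda\geq\lambda_0$. Let $G_\lambda:J\to\Spc$ be the fiber of $\tau_{\leq n}X_\lambda\to\tau_{\leq n-1}X_\lambda$ over it. We must show that $\Lim_J$ preserves the colimit of the $G_\lambda$.

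The values of $G_\lambda$ are Eilenberg--Mac Lane spaces of degree $n$. Let $L_\lambda$ be the $(n+1)$-truncation of the unreduced suspension of $G_\lambda$. It has two sections, and $G_\lambda\simeq\pt\times_{L_\lambda}\pt$ by the Freudenthal theorem. Pointing $L_\lambda$ by one of the sections, we have $L_\lambda\simeq K(A_\lambda,n+1)$ naturally in $\lambda$, for functors $A_\lambda:J\to\Ab$. By (2), $\Lim_J$ preserves the colimit of the $L_\lambda$. Since filtered colimits commute with pullbacks, it preserves that of the $G_\lambda$.

It remains to pass to the limit over $n$. If $\add(\Lambda)>\aleph_0$, this countable limit commutes with $\Lambda$-colimits. Otherwise, the description above shows that the fibers of $\Lim_J\tau_{\leq n}X\to\Lim_J\tau_{\leq n-1}X$ are $(n-d)$-connective for every $X$. So the connectivity of $\Lim_JX\to\Lim_J\tau_{\leq n}X$ tends to infinity with $n$, uniformly in $X$, and the claim follows.
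\end{proof}

\subsection{Perfect groups}\label{subsec perfect}

\begin{defn}
Let $K:J\to\Spc$ have connected values. A \bit{normal subfunctor} $P\subset\pi_1K$ is a family of normal subgroups $P(j)\subset\pi_1K(j)$ which is preserved by the structure maps of $K$. (By normality, this requires no choice of basepoints.) We say that $\pi_1K$ is \bit{$\Lambda$-exhaustible} if it is the union of an increasing family $(P_\lambda)_{\lambda\in\Lambda}$ of proper normal subfunctors.
\end{defn}

\begin{lem}\label{one types}
Let $K\in\Fun(J,\Spc)$ be $\add(\Lambda)$-compact, with connected values. Then $\Lim_J$ preserves $\Lambda$-colimits of diagrams of $1$-truncated spaces if and only if $\pi_1K$ is not $\Lambda$-exhaustible.
\end{lem}

\begin{proof}
Let $L$ be a connected space and $P\subset\pi_1L$ a normal subgroup. A map from $L$ to a $1$-truncated space extends over $L\to B(\pi_1L/P)$ if and only if it kills $P$, and then the space of extensions is contractible. This has two consequences. First, a normal subfunctor $P\subset\pi_1K$ determines a $1$-truncated quotient $K\to K/P$, functorially in $P$. Second, for $1$-truncated $X$, the map $\Lim_JX\to\hom(K,X)$ is the inclusion of those components that consist of maps which are trivial on $\pi_1$.

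Suppose that $\Lim_J$ preserves the colimits in question, and let $\pi_1K=\bigcup_\lambda P_\lambda$ be an increasing union. Then $\colim_\lambda K/P_\lambda\simeq\pt$, so some $K/P_\lambda$ has a section. The quotient map and the composite $K\to\pt\to K/P_\lambda$ agree in the colimit. By compactness they agree at some stage $\mu$, and then $P_\mu=\pi_1K$.

Conversely, suppose that $\pi_1K$ is not $\Lambda$-exhaustible, and let $X=\colim_\lambda X_\lambda$ be a colimit of $1$-truncated diagrams. Both $\colim_\lambda\Lim_JX_\lambda$ and $\Lim_JX$ are unions of components of $\hom(K,X)\simeq\colim_\lambda\hom(K,X_\lambda)$. Let $K\to X_{\lambda_0}$ be a map that becomes trivial on $\pi_1$ in $X$. Let $P_\lambda$ be the kernel of $\pi_1K\to\pi_1X_\lambda$ if $\lambda\geq\lambda_0$, and trivial otherwise. The union of these is $\pi_1K$, so one of them is $\pi_1K$. Hence our map comes from some $\Lim_JX_\lambda$.
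\end{proof}

\begin{thm}\label{spaces}
Put $\kappa=\add(\Lambda)$, and suppose that $|J|$ is tame for $\kappa$. Then $\Lambda$-colimits commute with $J$-limits in $\Spc$ if and only if both of the following conditions hold.
\begin{enumerate}
\item $J$ is $\kappa$-compact over $\ZZ$.
\item There is a $\kappa$-compact $K\in\Fun(J,\Spc)$, whose values are connected and have perfect fundamental groups, such that $\pi_1K$ is not $\Lambda$-exhaustible.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that the two conditions hold. The first two hypotheses of Lemma \ref{postnikov} follow from Lemma \ref{one types} and from (1). If $\kappa=\aleph_0$, then by (1) and the proof of Corollary \ref{shape}, $\Lim_J$ is a retract of $\Lim_A$ on $\Mod_\ZZ$ for some finite $A\subset J$. So the third hypothesis holds, with $d=\dim A$.

Conversely, suppose that $\Lambda$-colimits commute with $J$-limits in $\Spc$. Applying the functors $\Omega^\infty\Sigma^n$, we see that they commute in $\Mod_\ZZ$. Choose an unbounded family $(\lambda_\xi)_{\xi<\kappa}$ in $\Lambda$, and put $g(\lambda)=\min\{\xi:\lambda_\xi\not\leq\lambda\}$. The function $g:\Lambda\to\kappa$ is order-preserving and unbounded, so
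\[ \bigoplus_{\xi<\kappa}Y_\xi\simeq\colim_\lambda\bigoplus_{\xi<g(\lambda)}Y_\xi . \]
Hence $J$ is $\kappa$-narrow over $\ZZ$, and (1) follows from Corollary \ref{shape}.

We build $K$ by attaching cells, following Wall \cite{Wall}. Suppose that $K$ is $\kappa$-compact and that its objectwise reduced homology vanishes below degree $n$. By (1), the fiber $C$ of $\ZZ\otimes\Sigma^\infty_+K\to\ZZ_J$ is $\kappa$-compact. The functor $\widetilde H_nK$ is the $\kappa$-filtered union of its subfunctors generated by fewer than $\kappa$ elements, and the truncation map $C\to\Sigma^n\widetilde H_nK$ factors through one of them. So $\widetilde H_nK$ is itself generated by fewer than $\kappa$ elements.

For $n=-1,0,1$, these generators may be taken to be spherical classes: respectively the empty sphere, differences of points, and loops. We can therefore kill $\widetilde H_nK$ by attaching fewer than $\kappa$ cells of the form $\hom_J(j,-)\times D^{n+1}$. Starting from $K=\emptyset$ and performing these three steps, we obtain a $\kappa$-compact $K$ with connected values and $H_1K=0$. By Lemma \ref{one types}, it satisfies (2).
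\end{proof}

The classical case is that in which $K$ may be taken to be terminal. The following example shows that there are others.

\begin{ex}\label{acyclic}
Let $Z$ be the $\infty$-groupoid of a finite acyclic complex with nontrivial fundamental group $G$, such as the complement of an open ball in the Poincar\'e sphere. Let $J=Z\star\omega_1^\op$ be the join. We claim that \emph{$J$-limits of spaces commute with all countable filtered colimits, but not with colimits over $\omega_1$}.

The functor $K=\colim_{z\in Z^\op}\hom_J(z,-)$ is compact. Its value is a point on $Z$, and it is constant with value $Z$ on $\omega_1^\op$. Since these values are acyclic, $\ZZ\otimes\Sigma^\infty_+K\simeq\ZZ_J$, and so $J$ is $\aleph_0$-compact over $\ZZ$. A normal subfunctor of $\pi_1K$ is a decreasing family $(P(\alpha))_{\alpha<\omega_1}$ of normal subgroups of $G$.

Let $\Lambda$ be countable and let $\pi_1K=\bigcup_\lambda P_\lambda$. Since $G$ is finitely generated, for each $\alpha$ there is a $\lambda$ with $P_\lambda(\alpha)=G$. A single $\lambda$ serves for uncountably many $\alpha$, and hence for all of them. So $\pi_1K$ is not $\Lambda$-exhaustible, and Theorem \ref{spaces} applies. On the other hand, $\pi_1K$ is $\omega_1$-exhaustible: take $P_\lambda(\alpha)$ to be $G$ for $\alpha<\lambda$ and trivial otherwise. So the second part of the claim follows from Lemma \ref{one types}.
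\end{ex}

\section{An exotic interchange law}\label{sec exotic}

The law of Example \ref{acyclic} is stably classical. In this section we construct one that is not. We fix an uncountable strong limit cardinal $\nu$ of countable cofinality, for instance $\nu=\beth_\omega$. We call a directed poset \bit{admissible} if it is either $\aleph_1$-directed and of cardinality less than $\nu$, or an ordinal of uncountable cofinality.

\begin{thm}\label{exotic}
There is an $\infty$-category $J$ with $|J|=\nu$ such that
\begin{enumerate}
\item $J$-limits commute with $\Lambda$-colimits for every admissible $\Lambda$, both in $\Spc$ and in $\Mod_R$ for every ring $R$, and
\item $J$ is not $\kappa$-compact over $\QQ$ for any regular $\kappa<\nu$.
\end{enumerate}
\end{thm}

In \S\ref{subsec ramsey} we describe one step of the construction. In \S\ref{subsec iterate} we iterate it to obtain a linear example, and in \S\ref{subsec shape} we turn that example into a shape by means of the Grothendieck construction.

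\subsection{Ramsey extensions}\label{subsec ramsey}

Let $\V$ be the category of $\QQ$-vector spaces of dimension less than $\nu$, so that $|\V|=\nu$. Let $\A$ be the abelian category of additive functors $\V^\op\to\Ab$. The representable functors $\ul V=\mathrm{Hom}(-,V)$ are finitely generated projectives, and they are compact generators of the derived $\infty$-category $D(\A)$. Note that $V\mapsto\ul V$ does not preserve infinite sums.

\begin{defn}
Let $S$ be a set of cardinality less than $\nu$. A \bit{controlled complex} on $S$ is a bounded, nonnegatively graded chain complex $A$ in $\V$, together with a decomposition of graded vector spaces $A=\bigoplus_\sigma A_\sigma$ over the nonempty finite subsets $\sigma\subset S$, such that
\begin{itemize}
\item $d(A_\sigma)\subset\bigoplus_{\tau\subset\sigma}A_\tau$, and
\item for some $k\geq1$, we have $A_\sigma=0$ whenever $|\sigma|>k$.
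\end{itemize}
For a set $T$, we write $A|_T=\bigoplus_{\sigma\subset T}A_\sigma$, which is a subcomplex. We also write $\wh A=\bigoplus_\sigma\ul{A_\sigma}$. This is a subcomplex of $\ul A$, and is a bounded complex of projective objects of $\A$.
\end{defn}

We will use the Erd\H{o}s--Rado theorem \cite{ER}: if $\theta$ is infinite and the $r$-element subsets of the ordinal $\beth_{r-1}(\theta)^+$ are colored with $\theta$ colors, then there is a subset $H$ of order type $\theta^+$ all of whose $r$-element subsets have the same color. Given instead a coloring of the subsets with \emph{at most} $r$ elements, we may color each $r$-element subset by the list of the colors of its initial segments. We then obtain an $H$ of order type $\theta^+$ in which the color of a subset depends only on its cardinality. We call such an $H$ \emph{homogeneous}.

\begin{constr}
Let $A$ be a controlled complex on an infinite set $S$, with $k$ as above. Put $\theta=|S|$ and $S'=\beth_{2k-1}(\theta)^+$. Let $\Phi$ be the set of injections $S\to S'$, and put $S^\sharp=S\sqcup S'\sqcup\Phi$. Since $\nu$ is a strong limit, $|S^\sharp|<\nu$.

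For each $\varphi\in\Phi$, take two copies $A'_\varphi$ and $A''_\varphi$ of $A$. The \bit{Ramsey extension} $A^\sharp$ is the mapping cone of the map
\[ \bigoplus_{\varphi\in\Phi}A\longrightarrow A\oplus\bigoplus_{\varphi\in\Phi}A'_\varphi\oplus\bigoplus_{\varphi\in\Phi}A''_\varphi \]
which is given on the summand $\varphi$ by $a\mapsto a-a'_\varphi-a''_\varphi$. We make $A^\sharp$ into a controlled complex on $S^\sharp$ by placing the copy of $A_\sigma$
\begin{itemize}
\item in $A$ at $\sigma$,
\item in $A'_\varphi$ at $\varphi(\sigma)$,
\item in $A''_\varphi$ at the singleton $\{\varphi\}$, and
\item in the shifted summand $\varphi$ of the cone at $\sigma\cup\varphi(\sigma)\cup\{\varphi\}$.
\end{itemize}
\end{constr}

Write $A'=\bigoplus_\varphi A'_\varphi$, which is a controlled complex on $S'$. By construction, for every $\varphi\in\Phi$ the inclusion $\iota:\wh A\to\wh{A^\sharp}$ is chain homotopic to a sum
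\begin{equation}\label{split}
\iota\simeq\iota'_\varphi+\iota''_\varphi ,
\end{equation}
where $\iota'_\varphi$ factors through $\wh{A'|_{\varphi(S)}}$ and $\iota''_\varphi$ factors through the \emph{compact} object $\ul{A''_\varphi}$. So up to a compact error, we may move $A$ into any subset of $S'$ of cardinality $\theta$. The summands $A''_\varphi$ play the role of the stable letters of an HNN extension.

\begin{lem}\label{ramsey}
\leavevmode
\begin{enumerate}
\item Let $\Lambda$ be a directed poset of cardinality at most $|S|$. For every diagram $Y:\Lambda\to D(\A)$ and every $f:\wh{A^\sharp}\to\colim_\Lambda Y$, the map $f\iota$ factors through some $Y_\lambda$.
\item For every set $E$ and every $f:\wh{A^\sharp}\to\bigoplus_{e\in E}Y_e$ in $D(\A)$, the map $f\iota$ factors through a finite subsum.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Represent $Y$ by a strict diagram of complexes \cite[\S 1.3.4]{HA}. Since filtered colimits in $\A$ are exact, its strict colimit computes $\colim_\Lambda Y$, and we may represent $f$ by a chain map. For $\sigma\subset S'$ with $1\leq|\sigma|\leq k$, the graded object $\ul{A'_\sigma}$ consists of finitely many representables. So the restriction of $f$ to it lifts to a graded map $g_\sigma:\ul{A'_\sigma}\to Y_{\lambda(\sigma)}$. Next, choose $c(\sigma)\in\Lambda$ which lies above $\lambda(\tau)$ for all nonempty $\tau\subset\sigma$, and is so large that the equation
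\[ d\circ g_\sigma=\Big(\sum_{\tau\subset\sigma}g_\tau\Big)\circ d \]
holds as an equation of maps $\ul{A'_\sigma}\to Y_{c(\sigma)}$.

Let $H\subset S'$ be homogeneous for the coloring $c$. Only finitely many colors occur on $H$, so they have an upper bound $\lambda$. The maps $g_\sigma$ for $\sigma\subset H$ then assemble into a chain map $\wh{A'|_H}\to Y_\lambda$ that lifts $f$. Choose $\varphi\in\Phi$ with image in $H$. Then $f\iota'_\varphi$ factors through $Y_\lambda$, while $f\iota''_\varphi$ factors through some stage by compactness. We conclude by \eqref{split}.

(2) Represent $f$ by a chain map, and choose a linear order on $E$. For a nonempty finite $\sigma\subset S'$, let $\supp(\sigma)\subset E$ be the finite set of indices at which the restriction of $f$ to $\ul{A'_\sigma}$ is nonzero. Color each $\rho\subset S'$ with $|\rho|\leq2k$ by the finite set of those triples $(a,i,j)$ with $0<a<|\rho|$ that have the following property: if $\sigma$ consists of the first $a$ elements of $\rho$ and $\tau$ of the rest, then the $i$-th element of $\supp(\sigma)$ exists and is the $j$-th element of $\supp(\tau)$. There are countably many colors. Inside a homogeneous set, choose subsets $H_0$ and $H_1$ of cardinality $\theta$, with $H_0$ entirely below $H_1$. For $b=0,1$, put $E_b=\bigcup_{\sigma\subset H_b}\supp(\sigma)$.

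Suppose that $e\in\supp(\sigma)\cap\supp(\tau)$, where $\sigma\subset H_0$ and $\tau\subset H_1$. Then $|\sigma|,|\tau|\leq k$. By homogeneity, $e\in\supp(\sigma')$, where $\sigma'$ consists of the first $|\sigma|$ elements of $H_0$. There are only $k$ such sets $\sigma'$, so $E_0\cap E_1$ is finite.

Now apply \eqref{split} to an injection with image in $H_b$. It shows that the projection of $f\iota$ to the sum over $E\setminus(E_b\cup F_b)$ is zero, for some finite set $F_b$. The union of these two subsets of $E$ is cofinite, and the claim follows.
\end{proof}

Although the map $\iota$ thus behaves like a compact morphism, it does not make $A$ any smaller.

\begin{lem}\label{conservative}
Let $\mu$ be infinite, and let $T\subset S^\sharp$ have cardinality at most $\mu$. Then there are a subset $T^\flat\subset S$ of cardinality at most $\mu$ and a chain map $A^\sharp\to A/(A|_{T^\flat})$ which vanishes on $A^\sharp|_T$ and restricts to the projection on $A$.
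\end{lem}

\begin{proof}
Put
\[ T^\flat=(T\cap S)\cup\bigcup_{\varphi\in T\cap\Phi}\varphi^{-1}(T\cap S') , \]
and let $\pi:A\to A/(A|_{T^\flat})$ be the projection. Define the map to be $\pi$ on $A$ and zero on the shifted summands. On $A'_\varphi\oplus A''_\varphi$, define it to be $(\pi,0)$ if $\varphi\in T$ and $(0,\pi)$ if $\varphi\notin T$. In either case it kills $a-a'_\varphi-a''_\varphi$, so it is a chain map. It vanishes on $A^\sharp|_T$ by the choice of $T^\flat$.
\end{proof}

\subsection{A linear example}\label{subsec iterate}

\begin{constr}
Choose infinite cardinals $\nu_0<\nu_1<\cdots$ with supremum $\nu$. Let $A_0=0$, a controlled complex on $S_0=\emptyset$. Given $A_n$ on $S_n$, choose a new set $G_n$ of cardinality $\nu_n$, and put
\[ B_n=A_n\oplus\bigoplus_{g\in G_n}\QQ\,x_g , \]
where $x_g$ has degree $0$ and is placed at $\{g\}$. This is a controlled complex on $S_n\sqcup G_n$. Put $A_{n+1}=B_n^\sharp$ and $S_{n+1}=(S_n\sqcup G_n)^\sharp$. Finally, put
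\[ S_\infty=\bigcup_nS_n , \qquad A_\infty=\bigcup_nA_n , \qquad N=\bigcup_n\wh{A_n}\in D(\A) . \]
\end{constr}

\begin{prop}\label{linear}
\leavevmode
\begin{enumerate}
\item The functor $\hom(N,-)$ preserves $\Lambda$-colimits for every admissible $\Lambda$.
\item Every map from $N$ to a direct sum factors through a countable subsum.
\item For $T\subset S_\infty$ with $|T|<\nu$, the map $H_0(A_\infty|_T)\to H_0(A_\infty)$ is not surjective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose first that $\Lambda$ is $\aleph_1$-directed and of cardinality less than $\nu$. Given $Y:\Lambda\to D(\A)$, put $Z_\lambda=\cofib(Y_\lambda\to\colim_\Lambda Y)$. We must show that
\[ \colim_\lambda\hom(N,Z_\lambda)\simeq\Lim_n\colim_\lambda\hom(\wh{A_n},Z_\lambda) \]
is zero; here we have used that $\Lambda$-colimits of spectra commute with countable limits. It suffices to show that for large $n$, the transition maps of this tower are zero on homotopy groups. We have $Z_\lambda\simeq\colim_{\mu\geq\lambda}\cofib(Y_\lambda\to Y_\mu)$. So if $\nu_n\geq|\Lambda|$, then by Lemma \ref{ramsey}(1), the restriction to $\wh{A_n}$ of any map $\wh{A_{n+1}}\to Z_\lambda$ factors through some $\cofib(Y_\lambda\to Y_\mu)$. It therefore dies in $Z_\mu$. The same applies to the shifts of $Y$.

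An ordinal may be replaced by its cofinality $\delta$, which is regular and hence different from $\nu$. The case $\delta<\nu$ has just been treated. If $\delta>\nu$, we use that $N$ is $\nu^+$-compact.

(2) Repeat the argument of (1), taking $\Lambda$ to be the poset of countable subsets of the indexing set and $Y$ to be the diagram of subsums. The transition maps now vanish by Lemma \ref{ramsey}(2).

(3) We may assume that $T$ is infinite. Choose $n$ with $\nu_n>|T|$. For $m>n$, we alternately apply Lemma \ref{conservative} and the projections $B_l\to A_l$. This gives a set $T_m\subset S_n\sqcup G_n$ of cardinality at most $|T|$ and a chain map $A_m\to B_n/(B_n|_{T_m})$ which vanishes on $A_m|_T$ and restricts to the projection on $B_n$. Choose $g\in G_n$ outside of all the $T_m$. Then $x_g$ spans a nonzero direct summand of each $B_n/(B_n|_{T_m})$. So in no $A_m$ is $x_g$ homologous to an element of $A_m|_T$, and the same is therefore true in $A_\infty$.
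\end{proof}

For regular $\kappa<\nu$, the complex $N$ is the $\kappa$-filtered union of its subcomplexes $\bigcup_n\wh{A_n|_T}$ with $|T|<\kappa$. Evaluating at $\QQ\in\V$ and using (3), we see that the identity of $N$ factors through none of them. Hence $N$ is not $\kappa$-compact, either in $D(\A)$ or in $\Fun(\V^\op,\Mod_\QQ)$.

\begin{rem}
Property (2) says that $N$ is $\aleph_1$-small in the sense of Neeman \cite[Definition 4.1.1]{Neeman}, or $\aleph_1$-sumpact in that of Gei\ss--P\"utzst\"uck--Ramzi \cite{GPR}. As $\nu$ can be arbitrarily large, this property does not imply $\kappa$-compactness for any fixed $\kappa$, even in compactly generated derived categories. A precedent for (1), concerning only unions of subobjects, is the theorem of Macpherson--Neumann \cite{MN} that the symmetric group on an infinite set $\Omega$ is not the union of a chain of at most $|\Omega|$ proper subgroups.
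\end{rem}

\subsection{From a linear example to a shape}\label{subsec shape}

Write $u:D(\A)\to\Fun(\V^\op,\Mod_\ZZ)$ for the forgetful functor, which preserves colimits.

\begin{lem}\label{forget}
The functor $\hom(uN,-)$ preserves $\Lambda$-colimits for every admissible $\Lambda$.
\end{lem}

\begin{proof}
By Proposition \ref{linear}(1), it suffices to show that the right adjoint of $u$ preserves $\aleph_1$-filtered colimits, or equivalently that each $u\ul V$ is $\aleph_1$-compact. The presheaf of spaces $K(\ul V,n)$ is the realization of a simplicial presheaf whose terms are finite powers of $\ul V$, and these are representable. Hence $\colim_n\Sigma^{-n}(\ZZ\otimes\Sigma^\infty K(\ul V,n))\simeq\ZZ\otimes u\ul V$ is $\aleph_1$-compact. The action map $\ZZ\otimes u\ul V\to u\ul V$ is an equivalence, since $\ul V$ is rational.
\end{proof}

\begin{lem}\label{moore}
There is a functor $M$ from $\V^\op$ to pointed $2$-connected spaces such that $\ZZ\otimes\Sigma^\infty M\simeq\Sigma^3uN$.
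\end{lem}

\begin{proof}
Put $L=\Omega^\infty\Sigma^2uN$. Its values are simply connected rational infinite loop spaces, so objectwise $\widetilde H_*(L;\ZZ)\cong\bigoplus_{i\geq1}\Sym^i(\pi_*L)$. Multiplication by $2$ on $N$ induces a map $[2]:L\to L$, which acts by $2^i$ on $\Sym^i$. Using the suspension coordinate, form the self-maps $e_j=\Sigma[2]-2^j\cdot\mathrm{id}$ of the pointed presheaf $\Sigma L$, and put
\[ M=\colim\big(\Sigma L\xrightarrow{e_2}\Sigma L\xrightarrow{e_3}\Sigma L\xrightarrow{e_4}\cdots\big) . \]
The map $e_j$ acts on $\Sym^i$ by $2^i-2^j$. So that each summand with $i\geq2$ is killed infinitely often, we replace the map $e_j$ in this sequence by the composite $e_2e_3\cdots e_j$, and from now on $M$ denotes the colimit of the resulting sequence. Its $j$-th map is zero on $\Sym^i$ for $2\leq i\leq j$, and is multiplication by $c_j=\prod_{l=2}^j(2-2^l)\neq0$ on $\Sym^1$. Hence the reduced homology of $M$ is the suspension of $\Sym^1$.

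The counit $\varepsilon:\ZZ\otimes\Sigma^\infty\Sigma L\to\Sigma^3uN$ is an isomorphism on the summand $\Sym^1$, and its composite with the $j$-th map of the sequence is homotopic to $c_j\varepsilon$. Since $N$ is rational, suitable nonzero multiples of $\varepsilon$ are compatible up to homotopy along the sequence. They induce the desired equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
Let $q:J=\Gr(M)\to\V^\op$ be the left fibration classified by $M$. The fibers of $q$ are simply connected, with homology groups of cardinality at most $\nu$, so $|J|\leq\nu$. Left Kan extension along $q$ is computed on fibers. Hence
\begin{equation}\label{push}
q_!\ZZ_J\simeq\ZZ\otimes\Sigma^\infty_+M\simeq\ZZ_{\V^\op}\oplus\Sigma^3uN .
\end{equation}
The first summand is compact, since it corepresents evaluation at $0\in\V$.

Let $\Lambda$ be admissible. We verify the hypotheses of Lemma \ref{postnikov}, the third of which is immediate. Since $N(0)=0$, the space $M(0)$ is contractible; let $o\in J$ be an object over $0$. For any $j\in J$, the space $\hom_J(o,j)$ is a path space of $M(q(j))$, and so is simply connected. Thus $\tau_{\leq1}\hom_J(o,-)\simeq\pt$, and $\Lim_JX\simeq X(o)$ for every $1$-truncated $X$. This proves the first hypothesis.

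Since the fibers of $q$ are simply connected, $q$ induces an equivalence of homotopy categories. So $q^*:\Fun(\V^\op,\Ab)\to\Fun(J,\Ab)$ is an equivalence. Now $\Lim_Jq^*(-)\simeq\hom(q_!\ZZ_J,-)$ preserves $\Lambda$-colimits, by \eqref{push} and Lemma \ref{forget}. This proves the second hypothesis. Hence $\Lambda$-colimits commute with $J$-limits in $\Spc$. Applying the functors $\Omega^\infty\Sigma^n$ gives the same conclusion in $\Mod_R$.

Finally, $q_!$ preserves $\kappa$-compact objects, because $q^*$ preserves colimits. If $J$ were $\kappa$-compact over $\QQ$, then by the rationalization of \eqref{push}, $N$ would be $\kappa$-compact in $\Fun(\V^\op,\Mod_\QQ)$. We saw in \S\ref{subsec iterate} that this is false for $\kappa<\nu$. This proves (2), and shows also that $|J|=\nu$.
\end{proof}

\begin{cor}
Theorems \ref{main} and \ref{spaces} become false if their hypotheses on $|J|$ are relaxed so as to allow $|J|=\beth_\omega$. Moreover, conditions \textup{(1)} and \textup{(2)} of Theorem \ref{main} are not equivalent when both $|I|$ and $|J|$ are unrestricted.
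\end{cor}

\begin{proof}
Take $\nu=\beth_\omega$, and let $J$ be as in Theorem \ref{exotic}. Colimits over $\omega_1$ commute with $J$-limits, and $\fil_\QQ(\omega_1)=\add(\omega_1)=\aleph_1$ by Example \ref{ordinal}. But $J$ is not $\aleph_1$-compact over $\QQ$, and hence not over $\ZZ$.

For the second claim, choose an $\aleph_1$-directed poset $\Lambda$ whose colimits do not commute with $J$-limits in $\Mod_\QQ$, and put $I=\Lambda\times\omega_1$. This poset is $\aleph_1$-directed, and both of its projections are final. So $\fil_\QQ(I)=\aleph_1$, condition (2) holds, and condition (1) fails.
\end{proof}

In particular, the bound $\aleph_\omega$ is optimal whenever $\aleph_\omega$ is a strong limit cardinal.

\appendix

\section{Ultrafilters on small sets}\label{sec ultra}

In this appendix we prove the statement used in Lemma \ref{support}. It is due to Chang \cite{Chang} and Kunen--Prikry \cite{KP}, and the argument goes back to Ulam. We include it for the convenience of the reader.

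\begin{lem}\label{ultra}
Let $\kappa$ be regular, let $|S|$ be tame for $\kappa$, and let $\U$ be an ultrafilter on $S$ that contains no set of cardinality less than $\kappa$. Then there is a function $g:S\to\kappa$ such that $\{s:g(s)\geq\eta\}\in\U$ for all $\eta<\kappa$.
\end{lem}

\begin{proof}
For any regular $\mu$, call a function $g:S\to\mu$ \emph{escaping} if $\{s:g(s)\geq\eta\}\in\U$ for all $\eta<\mu$.

Suppose that $\kappa=\aleph_0$ and that $|S|$ is nonmeasurable. Being nonprincipal, $\U$ is not countably complete. So $S$ has a countable partition into sets outside of $\U$, and this partition defines an escaping function.

Suppose instead that $|S|<\aleph_\omega$. The least cardinality $\mu_0$ of a member of $\U$ satisfies $\kappa\leq\mu_0<\aleph_\omega$. A bijection from such a member to $\mu_0$, extended by zero, is escaping. It therefore suffices to turn an escaping function $g:S\to\mu^+$, with $\mu$ regular, into an escaping function $S\to\mu$.

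Choose injections $e_\beta:\beta\to\mu$ for $\beta<\mu^+$. For $\alpha<\mu^+$, put $g_\alpha(s)=e_{g(s)}(\alpha)$ if $g(s)>\alpha$, and $g_\alpha(s)=0$ otherwise. If some $g_\alpha$ is escaping, we are done. Otherwise, for each $\alpha$ there is an $\eta_\alpha<\mu$ such that
\[ T_\alpha=\{s:g(s)>\alpha\text{ and }e_{g(s)}(\alpha)<\eta_\alpha\}\in\U . \]
Choose distinct ordinals $(\alpha_i)_{i<\mu}$ for which $\eta_{\alpha_i}$ takes a constant value $\eta$. Since $e_{g(s)}$ is injective, each $s$ belongs to at most $|\eta|<\mu$ of the sets $T_{\alpha_i}$. By regularity, $g'(s)=\sup\{i:s\in T_{\alpha_i}\}$ is less than $\mu$. As $g'\geq i$ on $T_{\alpha_i}$, the function $g'$ is escaping.
\end{proof}

\end{document}
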